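\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}

\title{Completeness of Lie groups modeled on LF-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a Lie group $G$ modeled on a complete locally convex space $E$, Neeb asked in 2006 whether $G$ must be complete in its left uniform structure. We show that the answer is negative, even if $E$ is a nuclear Fr\'echet space. In fact, the group of increasing diffeomorphisms of $\R$, with the compact-open $C^\infty$ topology, turns out to be a Lie group diffeomorphic to $C^\infty(\R)$, and it is not complete. In the opposite direction, a Lie group modeled on an LB-space is proved to be complete if and only if its model space is complete. When the model is an acyclic LF-space, completeness is proved for the regular Lie groups whose product sets are large. The affirmative results are obtained by comparing uniform structures on the steps of a filtration. This is a nonlinear version of the method used by \'Alvarez L\'opez, Kordyukov and Leichtnam for spaces of conormal distributions.
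\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s: intro}

Given a Lie group $G$ modeled on a locally convex space $E$ \cite{Milnor,Neeb,GN}, the domain of a chart at the identity carries two uniform structures: the left one of $G$ and the additive one of $E$. They define the same topology. If $E$ is a Banach space, they also agree near the identity, and so $G$ is complete \cite[Chapter~III, \S1.1]{Bourbaki}. Neeb asked whether the completeness of $E$ implies that of $G$ in general \cite[Problem~II.9]{Neeb}. The objective of this paper is to answer that question.

The closest earlier work is due to Gl\"ockner \cite{Gl19}. He proved completeness for strict direct limits of complete groups whose product sets are large, and for the main classes of examples, like groups of compactly supported diffeomorphisms and test function groups. Lie groups modeled on Silva spaces are complete as well, by a theorem on $k_\omega$-groups \cite{HM}. Hanusch showed that regularity in Milnor's sense implies the convergence of sufficiently fast Cauchy sequences \cite{Hanusch}. Recently, Han and Saluta proved that a complete model space forces neither regularity nor the existence of an exponential function \cite{HS}. Their non-regular group modeled on the Silva space $\mathbb C^{(\mathbb N)}$ is nevertheless complete. We know of no counterexample to Neeb's question in the literature.

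Our starting point is the study of conormal distributions by \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{ALKL}. Their spaces are non-strict inductive limits, whose topologies cannot be compared globally with simpler ones. They make the comparison on one step of the order filtration at a time, and they deduce completeness from the theory of acyclic spectra of Palamodov, Retakh and Wengenroth \cite{Wen96,Wen03}. We apply this idea to the two uniform structures of a chart. The obstacle is that a Lie group comes with no filtration compatible with its operations. We construct one, using only continuity at the identity (Proposition~\ref{p: controlled}), and reduce completeness to its steps (Proposition~\ref{p: criterion}).

Assume first that $E$ is an LB-space. Then both uniform structures coincide on every step of that filtration (Proposition~\ref{p: coincidence}). It follows that \emph{$G$ is complete if and only if $E$ is complete} (Theorem~\ref{t: LB}). No regularity, strictness or compactness is needed, and $G$ is not required to be a union of Banach Lie groups. This contains the Banach and Silva cases.

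Now assume that $E$ is an acyclic LF-space. Then the left uniform structure is still metrizable on the steps. We deduce that $G$ is complete if it is regular and its product sets are large (Theorem~\ref{t: acyclic}). This is a counterpart of Gl\"ockner's theorem where acyclicity replaces strictness. We do not know whether the condition on product sets can be removed.

The proof for LB-spaces uses in one place that the steps have bounded neighborhoods of zero. That restriction is essential. We prove that \emph{the group $\Diff_+(\R)$, with the compact-open $C^\infty$ topology, is a Lie group modeled on the Fr\'echet space $C^\infty(\R)$, and it is not complete} (Theorems~\ref{t: Diff is Lie} and~\ref{t: incomplete}). So the answer to Neeb's question is negative. This part is a direct construction, independent of the affirmative results. The group $\Diff_+(\R)$ is not open in $C^\infty(\R)$, because surjectivity cannot be checked on a compact set. We obtain a global chart by cutting $\R$ at points that depend on the diffeomorphism, in such a way that surjectivity becomes automatic.

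\section{Preliminaries}\label{s: prelim}

\subsection{Topological vector spaces}\label{ss: TVS}

Locally convex spaces (LCSs) are real and Hausdorff. An \emph{LF-space} is an LCS $E=\bigcup_nE_n$ with the locally convex inductive topology defined by continuous inclusions of Fr\'echet spaces, $E_1\subset E_2\subset\cdots$, called its \emph{steps}. It is an \emph{LB-space} if the steps are Banach spaces. An absolutely convex subset of $E$ is a $0$-neighborhood just when it contains a $0$-neighborhood of every step.

We use the following known facts \cite{Wen96}, \cite[Chapter~6]{Wen03}. For an LF-space $E$, these conditions are equivalent:
\begin{itemize}
\item There is an increasing sequence of absolutely convex $0$-neighborhoods $U_n\subset E_n$ such that, for each $n$, the topologies of $E$ and of some step $E_m$ ($m\ge n$) coincide on $U_n$.
\item Every sequence converging to $0$ in $E$ lies in some step and converges to $0$ there (\emph{sequential retractivity}).
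\end{itemize}
In this case, $E$ is called \emph{acyclic}, and it is complete. Fr\'echet spaces and strict LF-spaces are acyclic.

\subsection{Topological groups}\label{ss: groups}

Let $H$ be a Hausdorff topological group with identity $e$. A filter $\FF$ on $H$ is \emph{left Cauchy} if, for every identity neighborhood $W$, there is some $A\in\FF$ with $A^{-1}A\subset W$. Such a filter converges to each of its cluster points. The group is \emph{complete} if all left Cauchy filters converge, and \emph{sequentially complete} if all left Cauchy sequences converge. The right uniform structure gives the same notions, via inversion. In the additive group of an LCS, we speak of \emph{additive Cauchy} filters.

\subsection{Lie groups}\label{ss: Lie}

A map between open subsets of LCSs is \emph{smooth} if it is continuous and its iterated directional derivatives exist and are jointly continuous in the point and the directions. Lie groups are defined with this notion \cite{Milnor,Neeb,GN}. A map between Fr\'echet spaces is smooth if and only if it sends smooth curves to smooth curves \cite[Theorems~3.18 and~4.11]{KM}. A curve $\lambda\mapsto u_\lambda$ in $C^\infty(\R)$ is smooth if and only if $u_\lambda(x)$ is smooth in $(\lambda,x)$ \cite[Section~3]{KM}.

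For a Lie group $G$ modeled on $E$, we fix a chart that identifies an identity neighborhood with an absolutely convex open set $O\subset E$, so that $e\equiv0$. Thus both $xy$ and $x+y$ make sense for $x,y\in O$. The identity neighborhoods contained in $O$ are the $0$-neighborhoods contained in $O$.

The \emph{left logarithmic derivative} of a smooth curve $\gamma$ in $G$ is the curve $\gamma^{-1}\gamma'$ in $T_eG\equiv E$. On an interval, it determines $\gamma$ up to a left translation. The group is \emph{semiregular} if every smooth curve $[0,1]\to E$ is the left logarithmic derivative of a smooth curve $[0,1]\to G$. Regular Lie groups in Milnor's sense are semiregular.

\section{Localizing filtrations}\label{s: filtrations}

\subsection{Definition and linear case}

Let $H$ be a topological group. An increasing sequence of subsets $K_n\ni e$ will be called a \emph{localizing filtration} if $\bigcup_nK_n$ is an identity neighborhood, and so is $\bigcap_nK_nW_n$ for every sequence of identity neighborhoods $W_n$.

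\begin{lem}\label{l: linear}
Let $E=\bigcup_nE_n$ be an LF-space, and let $(U_n)$ be an increasing sequence of absolutely convex subsets of $E$. If every $U_n$ contains a $0$-neighborhood of $E_n$, then $(U_n)$ is a localizing filtration of the additive group of $E$.
\end{lem}

\begin{proof}
The union is a $0$-neighborhood by Section~\ref{ss: TVS}. Given $0$-neighborhoods $W_n$, we can assume that they are absolutely convex and decreasing. Then
\[
W=\bigcup_N\sum_{j=1}^N2^{-j}(U_j\cap W_j)
\]
is a $0$-neighborhood for the same reason. The terms with $j\le n$ add up to a subset of $U_n$, and the other ones to a subset of $W_n$. So $W\subset U_n+W_n$ for all $n$.
\end{proof}

\subsection{Reduction of completeness to the steps}

The next argument is modeled on the classical proof for strict inductive limits \cite[\S19.5]{Kothe}; see \cite{Gl19} for the case of subgroups.

\begin{prop}\label{p: criterion}
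Let $(K_n)$ be a localizing filtration of $H$. Suppose that, for all $n$, every left Cauchy filter containing the product set $K_nK_n$ converges in $H$. Then $H$ is complete.
\end{prop}

\begin{proof}
Let $\FF$ be a left Cauchy filter. After a left translation, we can assume that $K:=\bigcup_nK_n\in\FF$.

We claim that, for some $n$, every $A\in\FF$ meets $K_nK_nW$ for every identity neighborhood $W$. Otherwise, there are $A_n\in\FF$ and identity neighborhoods $W_n$ with $A_n\cap K_nK_nW_n=\emptyset$ for all $n$. Take $A\in\FF$ with $A\subset K$ and $A^{-1}A\subset\bigcap_nK_nW_n$. Any $x\in A$ lies in some $K_n$. Hence $A\subset xK_nW_n\subset K_nK_nW_n$, which contradicts $A\cap A_n\ne\emptyset$.

For the $n$ given by the claim, the sets $AW^{-1}\cap K_nK_n$ form a filter base. It is left Cauchy because $(AW^{-1})^{-1}AW^{-1}=WA^{-1}AW^{-1}$. Let $g$ be its limit. Then $gW$ meets $AW^{-1}$, and so $gWW$ meets $A$, for all $A$ and $W$. Thus $g$ is a cluster point of $\FF$, and therefore its limit.
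\end{proof}

\subsection{Filtrations adapted to a continuous map}\label{ss: controlled}

Let $F$ be an LCS with a localizing filtration $(U_m)$ such that $U_m+U_m\subset U_{m+1}$. Let $f$ be a continuous map from an identity neighborhood of $H$ to $F$, with $f(e)=0$. A set $K\subset H$ will be called \emph{controlled} if there is some $m$ with the following property: for every $0$-neighborhood $W\subset F$, there is an identity neighborhood $W'\subset H$ such that
\begin{equation}\label{controlled}
KW'\subset f^{-1}(U_m+W)\;.
\end{equation}
In particular, $K$ is then contained in the domain of $f$, and $f(K)\subset\overline{U_m}$. By continuity, $\{e\}$ is controlled. The following result enlarges a controlled set without shrinking it first.

\begin{prop}\label{p: controlled}
Let $K$ be controlled, and let $P_1,P_2,\dots$ be subsets of $H$ such that every identity neighborhood contains one of them. Then $KP_j$ is controlled for some $j$.
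\end{prop}

\begin{proof}
Let $m\ge1$ be given by the condition on $K$, and suppose that the statement fails. Then, for each $j\ge1$, there is a $0$-neighborhood $W_j\subset F$ such that no identity neighborhood $W'$ satisfies
\[
KP_jW'\subset f^{-1}(U_{m+j}+W_j)\;.
\]
Since $W:=\bigcap_j(U_j+W_j)$ is a $0$-neighborhood, there is an identity neighborhood $W'$ with $KW'W'\subset f^{-1}(U_m+W)$. Take $j$ with $P_j\subset W'$. We have
\[
U_m+W\subset U_m+U_j+W_j\subset U_{m+j}+W_j\;,
\]
and so $W'$ satisfies the excluded inclusion.
\end{proof}

\section{Case of LB-spaces}\label{s: LB}

Let $G$ be a Lie group modeled on an LB-space $E=\bigcup_nE_n$. After rescaling the norms, the closed unit balls $B_n\subset E_n$ form an increasing sequence. Choose an identity neighborhood $Q\subset O$ that is closed both in $E$ and in $G$. For instance, intersect two identity neighborhoods contained in $O$, one of them closed in $E$ and the other one closed in $G$.

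\subsection{Coincidence of the uniform structures on the steps}

\begin{prop}\label{p: coincidence}
There are numbers $r_i>0$ such that the sets $S_n=r_1B_1+\dots+r_nB_n$ satisfy $S_nS_n\subset Q$ and the following property. For every $n$ and every $0$-neighborhood $W\subset O$, there is a $0$-neighborhood $V\subset O$ with
\begin{equation}\label{coincidence}
xV\subset x+W\;,\quad x+V\subset xW\quad(x\in S_nS_n)\;.
\end{equation}
\end{prop}

\begin{proof}
Take an absolutely convex open $0$-neighborhood $\Omega\subset O$ so small that, for all $a,b,v\in\Omega$, we have $ab\in Q$, and $abv$, $ab+v$ and $(ab)^{-1}(ab+v)$ belong to $O$. Consider the smooth map
\[
\mu:\Omega^3\to E\times E\;,\quad\mu(a,b,v)=\big(abv-ab,\ (ab)^{-1}(ab+v)\big)\;.
\]
It satisfies $\mu(a,b,0)=0$. Its partial derivative
\[
f:\Omega^3\times E\to E\times E\;,\quad f(a,b,v,\xi)=\frac{d}{dt}\Big|_{t=0}\mu(a,b,v+t\xi)\;,
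\]
is continuous, and it is linear in $\xi$.

We use Section~\ref{ss: controlled} with the additive group $H=E^4$, the LB-space $F=E\times E$, and the filtration $U_m=2^m(B_m\times B_m)$, which is localizing by Lemma~\ref{l: linear}. Every $B_n$ is bounded in $E$. So Proposition~\ref{p: controlled} can be applied inductively, using the Cartesian powers $P_j=(j^{-1}B_n)^4$ in the $n$th step. We get numbers $r_i>0$ such that all Cartesian powers $S_n^4$ are controlled. In particular, $S_n\subset\Omega$, and therefore $S_nS_n\subset Q$.

Fix $n$. We can assume that $W$ is closed in $E$ and absolutely convex. By~\eqref{controlled}, there are some $m$ and an absolutely convex $0$-neighborhood $W'\subset\Omega$ such that
\[
f(a,b,v,\xi)\in U_m+(W\times W)\quad(a,b\in S_n,\ v,\xi\in W')\;.
\]
Since $U_m$ is bounded, the right-hand side is contained in $C(W\times W)$ for some $C\ge1$. Let $V=C^{-1}W'$. By linearity in the last variable, $f(a,b,tv,v)\in W\times W$ for $a,b\in S_n$, $v\in V$ and $0\le t\le1$. Hence
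\[
\mu(a,b,v)=\int_0^1f(a,b,tv,v)\,dt\in W\times W\;.
\]
The two components of this relation give~\eqref{coincidence} with $x=ab$.
\end{proof}

\begin{cor}\label{c: same Cauchy}
The sequence $(S_n)$ is a localizing filtration of $G$. Moreover a filter on $S_nS_n$ is left Cauchy if and only if it is additive Cauchy.
\end{cor}

\begin{proof}
By Lemma~\ref{l: linear}, $(S_n)$ is a localizing filtration of $E$. Given identity neighborhoods $W_n$, the inclusion $S_n\subset S_nS_n$ and~\eqref{coincidence} provide $0$-neighborhoods $V_n$ with $S_n+V_n\subset S_nW_n$. This proves the first assertion. For $x,y\in S_nS_n$, \eqref{coincidence} shows that $x^{-1}y\in V$ implies $y-x\in W$, and that $y-x\in V$ implies $x^{-1}y\in W$. This proves the second one.
\end{proof}

\subsection{Completeness}

\begin{thm}\label{t: LB}
A Lie group modeled on an LB-space $E$ is complete if and only if $E$ is complete.
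\end{thm}

\begin{proof}
Suppose that $E$ is complete. By Corollary~\ref{c: same Cauchy}, any left Cauchy filter on $S_nS_n$ converges in $E$. The limit belongs to $Q\subset O$, and so it is also a limit in $G$. Then $G$ is complete by Proposition~\ref{p: criterion}.

Conversely, suppose that $G$ is complete. Any additive Cauchy filter on $S_n$ converges in $G$ to a point of $Q$, and so it converges in $E$. Now apply Proposition~\ref{p: criterion} to the additive group of $E$ and the localizing filtration $(\frac12S_n)$, which satisfies $\frac12S_n+\frac12S_n=S_n$.
\end{proof}

\begin{rem}
Theorem~\ref{t: LB} applies, for instance, to the groups of germs of analytic diffeomorphisms in Banach spaces and to the ascending unions of Banach Lie groups constructed by Dahmen \cite{Dahmen}, whenever their model spaces are complete.
\end{rem}

\section{Case of acyclic LF-spaces}\label{s: acyclic}

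In this section, $G$ is a Lie group modeled on an acyclic LF-space $E=\bigcup_nE_n$.

\subsection{Cauchy sequences}

The second half of the next proof is Hanusch's argument for fast Cauchy sequences \cite{Hanusch}. Acyclicity reduces the general case to that one.

\begin{prop}\label{p: sequences}
If $G$ is semiregular, then it is sequentially complete.
\end{prop}

\begin{proof}
Let $(g_k)$ be a left Cauchy sequence. We claim that, for some step $E_p$, every $0$-neighborhood of $E_p$ contains $g_k^{-1}g_l$ for all large enough $k$ and $l$. Otherwise, each $E_p$ has a $0$-neighborhood $V_p$ for which this fails. Let $(p_i)$ be a sequence that takes every value infinitely often, and choose $k_i,l_i\ge i$ with $g_{k_i}^{-1}g_{l_i}\in O\setminus V_{p_i}$. These elements converge to $0$ in $E$, but not in any step. This contradicts sequential retractivity.

Let $\|{\cdot}\|_1\le\|{\cdot}\|_2\le\cdots$ be semi-norms defining the topology of $E_p$. It is enough to find a convergent subsequence. So we can assume that
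\[
x_k:=g_k^{-1}g_{k+1}\in O\cap E_p\;,\quad\|x_k\|_k\le2^{-k^2}\;.
\]
Take $\alpha\in C_{\rm c}^\infty((0,1))$ with $0\le\alpha\le1$ and $\alpha=1$ near $1/2$. Let $\alpha_1$ be the smooth function equal to $\alpha'$ on $[0,1/2]$ and to zero on $[1/2,1]$. For $t_k=1-2^{1-k}$ and $t\in[t_k,t_{k+1}]$, put
\[
c(t)=\alpha\big(2^k(t-t_k)\big)\,x_k\;,\quad d(t)=2^k\alpha_1\big(2^k(t-t_k)\big)\,x_k\;,
\]
and let $c(1)=d(1)=0$. In every semi-norm, each derivative of $c$ and $d$ decays faster than any power of $1-t$ as $t\uparrow1$. Hence $c$ and $d$ are smooth on $[0,1]$, and $c$ has values in $O$.

Regard $d(t)$ as a tangent vector at $c(t)$, and let $\xi(t)\in T_eG$ be its left translate by $c(t)^{-1}$. The curve $\xi$ is smooth. So it is the left logarithmic derivative of a smooth curve $\gamma:[0,1]\to G$ with $\gamma(0)=g_1$. On the first half of $[t_k,t_{k+1}]$, the curve $c$ goes from $e$ to $x_k$ and $\xi=c^{-1}c'$. On the second half, $\xi=0$. Hence $\gamma(t_{k+1})=\gamma(t_k)x_k$, and therefore $g_k=\gamma(t_k)\to\gamma(1)$.
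\end{proof}

\subsection{Cauchy filters}

Adapting a condition of Gl\"ockner \cite{Gl07,Gl19}, we say that \emph{product sets are large} in $G$ if $\bigcup_nV_1\cdots V_n$ is an identity neighborhood whenever each $V_n\subset O$ is a $0$-neighborhood of $E_n$. This holds trivially for Fr\'echet Lie groups, taking $E_n=E$.

\begin{prop}\label{p: filters}
If product sets are large and $G$ is sequentially complete, then $G$ is complete.
\end{prop}

\begin{proof}
Take the sets $U_m$ of Section~\ref{ss: TVS}. Replacing $U_m$ with $2^mU_m$, we can assume that $U_m+U_m\subset U_{m+1}$. They form a localizing filtration of $E$ by Lemma~\ref{l: linear}. We use Section~\ref{ss: controlled} with $H=G^4$, $F=E$ and $f(a,b,c,d)=(ab)^{-1}cd$, defined where this element lies in $O$. Apply Proposition~\ref{p: controlled} inductively, using the fourth Cartesian powers of a countable base of $0$-neighborhoods of $E_n$ in the $n$th step. We get $0$-neighborhoods $V_n\subset E_n$, contained in $O$, such that the Cartesian power $K_n^4$ is controlled for every $K_n:=V_1\cdots V_n$. So, writing $L_n=K_nK_n$, for each $n$ there is some $m$ with
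\begin{equation}\label{differences}
L_n^{-1}L_n\subset O\cap\overline{U_m}\;.
\end{equation}

Let us check that $(K_n)$ is a localizing filtration. Its union is an identity neighborhood by hypothesis. Given identity neighborhoods $W_n$, choose identity neighborhoods $W'_n\subset W_n$ with $W'_{n+1}W'_{n+1}\subset W'_n$. Then $W'_{n+1}\cdots W'_N\subset W_n$ for $N>n$. Hence the identity neighborhood
\[
\bigcup_N(V_1\cap W'_1)\cdots(V_N\cap W'_N)
\]
is contained in every $K_nW_n$.

Fix $n$ and $m$ as in~\eqref{differences}. The topology of $E$ is metrizable on $U_m$. So there is a decreasing sequence of open $0$-neighborhoods $N_i\subset O$ whose traces on $U_m$ form a base at $0$. Since $N_i\cap\overline{U_m}\subset\overline{N_i\cap U_m}$, their traces on $\overline{U_m}$ also form a base at $0$.

Now let $\FF$ be a left Cauchy filter containing $L_n$. Choose decreasing sets $A_i\in\FF$ with $A_i\subset L_n$ and $A_i^{-1}A_i\subset N_i$, and choose points $g_i\in A_i$. By~\eqref{differences}, every identity neighborhood $W$ contains $A_i^{-1}A_i$ for large $i$. Thus $(g_i)$ is a left Cauchy sequence, with some limit $g$, and $A_i\subset g_iW\subset gWW$ for large $i$. So $\FF$ converges, and Proposition~\ref{p: criterion} applies.
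\end{proof}

Propositions~\ref{p: sequences} and~\ref{p: filters} have the following consequence.

\begin{thm}\label{t: acyclic}
Every semiregular Lie group modeled on an acyclic LF-space, in which product sets are large, is complete.
\end{thm}

\section{The group $\Diff_+(\R)$}\label{s: Diff}

From now on, $G=\Diff_+(\R)$ is the group of smooth bijections $g:\R\to\R$ with $g'>0$. It is endowed with the topology induced by the Fr\'echet space $C^\infty(\R)$, which is the compact-open $C^\infty$ topology.

A curve $\lambda\mapsto g_\lambda$ in $G$ will be called a \emph{smooth family} if $g_\lambda(x)$ is smooth in $(\lambda,x)$. Compositions of smooth families are smooth families. So are their inverses, by the inverse function theorem applied to the bijection $(\lambda,x)\mapsto(\lambda,g_\lambda(x))$.

\subsection{Cutting the line}

A pair of positive numbers $(a,b)$ will be called \emph{balanced} if $1/a+1/b=1$. Equivalently, $a>1$ and $(a-1)(b-1)=1$. In particular, both numbers are greater than $1$.

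\begin{lem}\label{l: cuts}
For every $g\in G$, there is a unique increasing sequence $t_k=t_k(g)$ $(k\in\Z)$ such that $t_0=0$ and all pairs
\[
\big(t_{k+1}-t_k,\ g(t_{k+1})-g(t_k)\big)
\]
are balanced. Each $t_k$ is continuous on $G$ and smooth along smooth families.
\end{lem}

\begin{proof}
For $t\in\R$ and either choice of sign, consider the function
\[
(0,\infty)\ni a\longmapsto\frac1a+\frac1{|g(t\pm a)-g(t)|}\;.
\]
Its derivative is negative, and it tends to $\infty$ as $a\downarrow0$. It tends to $0$ as $a\uparrow\infty$ because $g$ is surjective. So it takes the value $1$ at exactly one point. By strict monotonicity, that point depends continuously on $(g,t)$. By the implicit function theorem, it is smooth in $(\lambda,t)$ along any smooth family $g_\lambda$. The result follows by induction on $|k|$, using the positive sign for $k>0$ and the negative sign for $k<0$.
\end{proof}

Fix $\beta\in C_{\rm c}^\infty((0,1))$ with $\beta\ge0$ and $\int\beta=1$. For $a=(a_k)\in(1,\infty)^\Z$, let
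\begin{equation}\label{tau}
\tau_a(s)=\int_0^s\Big(1+\sum_{k\in\Z}(a_k-1)\beta(r-k)\Big)\,dr\;.
\end{equation}
The sum is locally finite and $\tau_a'\ge1$, and so $\tau_a\in G$. Moreover
\[
\tau_a(0)=0\;,\quad\tau_a(k+1)-\tau_a(k)=a_k\;.
\]
On any compact interval, $\tau_a$ is an affine function of finitely many of the numbers $a_k$. Hence $a\mapsto\tau_a$ is continuous for the product topology, and $\tau_{a(\lambda)}$ is a smooth family if every $a_k(\lambda)$ is smooth.

For $g\in G$, let $a(g)$ be the sequence with terms $t_{k+1}(g)-t_k(g)$. Thus $\tau_{a(g)}(k)=t_k(g)$.

\subsection{A global chart}

Consider the Fr\'echet space $E=\R\times C^\infty(\R)$, which is isomorphic to $C^\infty(\R)$ via $X\mapsto(X(0),X')$. Define
\begin{equation}\label{Phi}
\Phi:G\to E\;,\quad\Phi(g)=\big(g(0),\ (\log g')\circ\tau_{a(g)}\big)\;.
\end{equation}

\begin{prop}\label{p: bijection}
The map $\Phi$ is bijective.
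\end{prop}

\begin{proof}
Given $(c,u)\in E$, consider the positive numbers
\[
p_k=\int_0^1e^{u(k+r)}\,dr\;,\quad q_k=\int_0^1e^{u(k+r)}\beta(r)\,dr\;.
\]
For any $a\in(1,\infty)^\Z$, let
\begin{equation}\label{sigma}
\sigma_a(s)=c+\int_0^se^{u(r)}\tau_a'(r)\,dr\;.
\end{equation}
Then $\sigma_a'>0$ and
\[
b_k:=\sigma_a(k+1)-\sigma_a(k)=p_k+(a_k-1)q_k\;.
\]
The pair $(a_k,b_k)$ is balanced just when $y=a_k-1$ is a positive root of the polynomial $q_ky^2+(p_k-1)y-1$. There is exactly one such root. So all of these pairs are balanced if and only if
\begin{equation}\label{a_k}
a_k=1+\frac{1-p_k+\sqrt{(1-p_k)^2+4q_k}}{2q_k}\quad(k\in\Z)\;.
\end{equation}

Take this sequence $a$. Then $b_k>1$ for all $k$, and so $\sigma_a$ is surjective. Hence
\begin{equation}\label{Psi}
g:=\sigma_a\circ\tau_a^{-1}\in G\;.
\end{equation}
The uniqueness in Lemma~\ref{l: cuts} gives $t_k(g)=\tau_a(k)$; i.e., $a(g)=a$. Furthermore $g(0)=c$ and $g'\circ\tau_a=\sigma_a'/\tau_a'=e^u$. Thus $\Phi(g)=(c,u)$.

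Conversely, suppose that $\Phi(h)=(c,u)$ for some $h\in G$, and now let $a=a(h)$. The functions $h\circ\tau_a$ and $\sigma_a$ have the same derivative and the same value at $0$, and so they are equal. By Lemma~\ref{l: cuts}, all pairs $(a_k,b_k)$ are balanced. Therefore $a$ is given by~\eqref{a_k}, and $h$ is given by~\eqref{Psi}.
\end{proof}

\begin{prop}\label{p: families}
A curve $g_\lambda$ in $G$ is a smooth family if and only if $\Phi(g_\lambda)$ is a smooth curve in $E$.
\end{prop}

\begin{proof}
If $g_\lambda$ is a smooth family, then so is $\tau_{a(g_\lambda)}$ by Lemma~\ref{l: cuts}. Hence $\Phi(g_\lambda)$ is smooth by~\eqref{Phi}.

Conversely, let $(c_\lambda,u_\lambda)$ be a smooth curve in $E$. The corresponding numbers $p_k$ and $q_k$ are positive smooth functions of $\lambda$. So the numbers~\eqref{a_k} are also smooth in $\lambda$. Then~\eqref{tau} and~\eqref{sigma} define smooth families in $G$, and therefore so does~\eqref{Psi}.
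\end{proof}

\begin{cor}\label{c: homeo}
The map $\Phi$ is a homeomorphism.
\end{cor}

\begin{proof}
It is continuous by Lemma~\ref{l: cuts}, the continuity of $a\mapsto\tau_a$, and the continuity of composition on $C^\infty(\R)\times C^\infty(\R)$. By Proposition~\ref{p: families}, the map $\Phi^{-1}:E\to C^\infty(\R)$ sends smooth curves to smooth curves. So it is smooth (Section~\ref{ss: Lie}), and in particular continuous.
\end{proof}

\subsection{Lie group structure}

\begin{thm}\label{t: Diff is Lie}
With the global chart $\Phi$, the group $\Diff_+(\R)$ is a Lie group diffeomorphic to $C^\infty(\R)$. Its topology is the compact-open $C^\infty$ topology, and its smooth curves are the smooth families.
\end{thm}

\begin{proof}
Transport composition and inversion via $\Phi$ to maps $E\times E\to E$ and $E\to E$. Smooth families are preserved by both operations. So these maps send smooth curves to smooth curves by Proposition~\ref{p: families}. Since $E$ is a Fr\'echet space, they are smooth (Section~\ref{ss: Lie}). The last assertions are Corollary~\ref{c: homeo} and Proposition~\ref{p: families}.
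\end{proof}

\begin{rem}
We have $\Phi(\id)=0$. For $g_\lambda=\Phi^{-1}(\lambda c,\lambda u)$, the function $X=\partial_\lambda g_\lambda|_{\lambda=0}$ satisfies $X(0)=c$ and $X'=u\circ\tau_{a(\id)}^{-1}$. So $T_{\id}G$ is identified with the space of all vector fields $X\partial_x$ on $\R$. The incomplete ones are not tangent to any one-parameter subgroup, and so $G$ has no exponential function. This is why Theorem~\ref{t: Diff is Lie} does not conflict with the known obstructions to integrating the vector fields of an open manifold \cite{Neeb}, which assume an exponential function.
\end{rem}

\subsection{Failure of completeness}

\begin{thm}\label{t: incomplete}
The Lie group $\Diff_+(\R)$, which is modeled on the nuclear Fr\'echet space $C^\infty(\R)$, is not sequentially complete. Hence a Lie group modeled on a complete LCS need not be complete.
\end{thm}

\begin{proof}
Take smooth functions $\theta_n\ge0$ that vanish on $[-n,n]$ and are equal to $1$ outside $[-n-1,n+1]$. Let
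\[
g_n(x)=\arctan x+\int_0^x\theta_n(r)\,dr\;.
\]
Then $g_n\in G$ and $g_n=\arctan$ on $[-n,n]$. So $g_n^{-1}\circ g_m=\id$ on $[-N,N]$ whenever $m,n\ge N$. Every identity neighborhood of the compact-open $C^\infty$ topology contains all elements of $G$ that are the identity on some fixed compact interval. Therefore $(g_n)$ is a left Cauchy sequence. A limit in $G$ would be its pointwise limit $\arctan$, which is not surjective.
\end{proof}

\begin{rem}
Fr\'echet spaces are acyclic LF-spaces, and product sets are large in every Fr\'echet Lie group. So Theorem~\ref{t: incomplete} shows that Theorem~\ref{t: LB} does not extend to acyclic LF-spaces, and that semiregularity cannot be omitted in Theorem~\ref{t: acyclic}. The example concerns the one-sided uniform structures, which are the subject of Neeb's question. Like every Polish group, $G$ is complete in the two-sided one.
\end{rem}

\end{document}
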